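\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[most]{tcolorbox}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\iECC}{\mathsf{iECC}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\displaybox}[2]{
  \vspace{0.15cm}
  {\small
  \begin{tcolorbox}[breakable, enhanced, colback=gray!10]
  \begin{center}{\bf\underline{#1}}\end{center}
  #2
  \end{tcolorbox}}}

\begin{document}

\title{When Interaction Increases the Capacity of\\ Binary Error-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy
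\maketitle

\begin{abstract}
An \emph{interactive error-correcting code} ($\iECC$) lets the receiver talk back to the sender, but his bits count towards the length of the code and may be corrupted like any others. Binary $\iECC$'s are known to tolerate slightly more than a $\frac14$ fraction of bit flips, and no more than $\frac{13}{47}$. We ask whether interaction also increases the \emph{rate} at noise levels $p<\frac14$, where ordinary codes already work.

With zero error, we show that three-message $\iECC$'s beat the Gilbert--Varshamov rate $1-H(2p)$ at \emph{every} $p\in(0,\frac14)$, by $20\%$ at $p=0.1$. Their rate is within $3p$ of the Hamming bound. For $p\le\frac1{300}$, interaction beats \emph{all} one-way codes, although the optimal one-way rate is unknown.

With private coins and vanishing error against an online adversary, we answer the question completely: for $p\le\frac14$, interaction increases the capacity if and only if $p>p^*\approx0.0804$, where $16p^*(1-p^*)^3=1$. Finally, we extend the $\frac{13}{47}$ impossibility bound of Gupta and Zhang to an upper bound on the whole capacity curve.
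\end{abstract}
\thispagestyle{empty}
\newpage
\tableofcontents
\pagenumbering{roman}
\newpage
\pagenumbering{arabic}

\section{Introduction}

Suppose that Alice must deliver a message to Bob using $n$ transmitted bits, of which an adversary may flip a $p$ fraction. The theory of error-correcting codes~\cite{Shannon48,Hamming50} asks two things about this task: how large $p$ can be, and how long the message can be for a given $p$. For ordinary binary codes the first answer is $\frac14$. The second is a central open problem. The best known rate is still the Gilbert--Varshamov (GV) bound $1-H(2p)$ from the 1950s~\cite{Gilbert52,Varshamov57}, which is often conjectured to be optimal.

\paragraph{Interactive Error-Correcting Codes.}
Gupta, Kalai, and Zhang~\cite{GKZ22} studied what changes when some of the $n$ bits, fixed in advance, go from Bob to Alice. The adversary may spend her $pn$ flips in either direction. Such a protocol is called an \emph{interactive error-correcting code} ($\iECC$). Research on $\iECC$'s has concentrated on the first of the two questions. Efremenko, Kol, Saxena, and Zhang~\cite{EKSZ22} reached $p=\frac14+10^{-5}$, and Gupta and Zhang~\cite{GZ23} ruled out $p>\frac{13}{47}$.

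These results concern the end of the rate--noise curve, where the rate is close to zero. Elsewhere on the curve, interaction faces two obstacles.
\begin{enumerate}[label=\textbf{Obstacle \arabic*:}, leftmargin=*]
\item Bob has no message. Each bit he sends lowers the rate and adds to the adversary's budget.
\item Bob's bits can be forged. If Alice reacts to them, the adversary gains some control over her codeword, and a code of optimal rate has no distance to spare.
\end{enumerate}
This leaves a basic question about the model: \emph{Is interaction useful only at extreme noise levels, or does it increase the rate of communication where ordinary codes already work?}

We study the question under both standard notions of success. Let $C_0(p)$ be the best asymptotic rate of a deterministic $\iECC$ that never errs. Let $C(p)$ be the best rate when the parties have private coins, the adversary acts online, and the error probability tends to zero. Let $R_0(p)$ and $R(p)$ be the same quantities for one-way codes. Thus $R_0(p)$ is the optimal rate of binary codes of relative distance $2p$.

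Our first result is that interaction beats the GV bound along the entire curve.

\begin{restatable}[Beyond the GV Bound]{theorem}{thmgv}\label{thm:gv}
For every $p\in(0,\frac14)$,
\[
C_0(p)>1-H(2p)\qquad\text{and}\qquad C_0(p)\ge 1-H(p)-3p .
\]
Both bounds are achieved by protocols in which Bob sends a single message.
\end{restatable}

The proof gives an explicit curve (Lemma~\ref{lem:curve}). Some of its values, rounded, are as follows.
\begin{center}
\begin{tabular}{l|cccc}
noise $p$ & $0.05$ & $0.10$ & $0.15$ & $0.20$\\ \hline
GV rate & $0.531$ & $0.278$ & $0.119$ & $0.029$\\
our $\iECC$ & $0.597$ & $0.334$ & $0.150$ & $0.038$
\end{tabular}
\end{center}
Since $C_0(p)\le 1-H(p)$, the optimal redundancy of an $\iECC$ is $(1+o(1))H(p)$ as $p\to0$. This is half the redundancy of a GV code.

If the GV bound is tight, Theorem~\ref{thm:gv} says that interaction helps at every noise level. At low noise we prove that it helps without any assumption on $R_0$.

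\begin{restatable}[Beyond All One-Way Codes]{theorem}{thmlow}\label{thm:low}
For every $p\in(0,\frac1{300}]$, we have $C_0(p)>R_0(p)$.
\end{restatable}

With vanishing error, we find exactly the noise levels at which interaction helps.

\begin{restatable}[The Threshold for Interaction]{theorem}{thmthreshold}\label{thm:threshold}
Let $p^*\approx 0.0804$ be the root of $16q(1-q)^3=1$ in $(0,\frac14)$. For $p\in(0,\frac14]$,
\[
C(p)>R(p)\quad\text{if and only if}\quad p>p^* .
\]
\end{restatable}

Our last result extends the impossibility bound of~\cite{GZ23} to all rates.

\begin{restatable}[Impossibility Bound]{theorem}{thmupper}\label{thm:upper}
For all $0<q\le p<\frac{13}{47}$,
\[
C_0(p)\le C(p)\le (1-H(q))\cdot\frac{13/47-p}{13/47-q}.
\]
\end{restatable}

Geometrically, $R(p)$ follows $1-H(p)$ up to $p^*$, and then follows the tangent through $(\frac14,0)$~\cite{DJLS13,CJL15}. The interactive capacity lies strictly above that tangent segment. It lies at or below the corresponding curve with tangent through $(\frac{13}{47},0)$.

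\paragraph{Ideas.}
Suppose Bob sends $b$ bits, chosen from a small set of nearly orthogonal words. To keep his word out of a short list that Alice decodes, the adversary must pay about $\frac b2$ flips. This is much more than the $pb$ flips that Bob's message added to her budget. Our task is to make that payment necessary, while ensuring that forged words on Alice's list do almost no harm. With zero error, Alice's list selects a random ending for her codeword, and Bob picks a word for which \emph{every} list containing it selects a good ending. With vanishing error, private coins already give Alice random endings, so Bob must help her do better than random. He names her rivals, and she moves a $\gamma$ fraction of her bits away from each. True names gain distance of order $\gamma$, while forged names lose only order $\gamma^2$.

\paragraph{What Remains Open.}
We do not determine the maximal error resilience of an $\iECC$, the function $C_0$, or the value of $C(p)$ for $p>p^*$. At intermediate noise, the conclusion $C_0(p)>R_0(p)$ requires that one-way codes do not reach the curve of Lemma~\ref{lem:curve}. The gain that we prove in Theorem~\ref{thm:threshold} is small, and our codes are not explicit.

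\section{Related Works}

We review three lines of work and indicate which ideas we take from each.

\subsection{Interactive Error-Correcting Codes}

Whether interaction helps against adversarial noise was asked in~\cite{HKV15}. For erasures, \cite{GKZ22} raised the resilience from $\frac12$ to $\frac35$, and \cite{GZ22} obtained resilience $\frac6{11}$ at positive rate. For bit flips, \cite{EKSZ22} exceeded $\frac14$ at positive rate with one message from Bob. By the Plotkin bound, this gives $C_0(p)>R_0(p)$ for $p$ sufficiently close to $\frac14$. It is the closest earlier result to ours, and we know of no earlier separation in this model at smaller $p$. On the negative side, the resilience was bounded by $\frac27$ in~\cite{GKZ22} and by $\frac{13}{47}$ in~\cite{GZ23}.

Our protocols share the outline of these constructions: Bob list decodes, and his feedback helps Alice separate the candidates. Giving selected pairs of codewords extra distance, as we do in Lemma~\ref{lem:repel}, is an idea of~\cite{EKSZ22}. The three attacks in Section~\ref{sec:upper}, and the weights that combine them, are those of~\cite{GZ23}. We adapt them to randomized parties in the middle of a protocol.

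\subsection{Error-Correcting Codes with Feedback}

When feedback is noiseless and free, the capacity was found by Berlekamp and Zigangirov~\cite{Berlekamp64,Zigangirov76}. It follows $1-H(p)$ and then the tangent through $(\frac13,0)$. Later works limit the amount of feedback~\cite{HKV15,GGZ23} or the number of feedback rounds~\cite{BEKSZ25}. Neither of the two obstacles above arises in these models.

\subsection{One-Way Codes}

The known improvements to the binary GV bound gain polynomial factors in the size of the code and leave the rate unchanged; see, e.g.,~\cite{JV04,YZ26}. The upper bound of~\cite{MRRW77} has recently been improved; see~\cite{AG26,GJL26} and the references there. Theorem~\ref{thm:low} does not use such bounds. Its proof converts a hypothetical very good one-way code into a better $\iECC$, using a shortening argument of Laihonen and Litsyn~\cite{LL98}.

Against online adversaries and with vanishing error, Haviv and Langberg~\cite{HL11} beat the GV bound for small $p$. The capacity $R(p)$ was bounded from above by the ``babble-and-push'' attack of Dey, Jaggi, Langberg, and Sarwate~\cite{DJLS13}, and the bound was attained by Chen, Jaggi, and Langberg~\cite{CJL15}. We use the babbling phase of the former in Section~\ref{sec:upper}. We use the block code and iterative decoder of the latter in Section~\ref{sec:threshold}.

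\section{Preliminaries}

\paragraph{Notation.}
\begin{itemize}
\item Logarithms are binary, $H$ is the binary entropy function, and $f(q)=1-H(q)$. On $[0,\frac12]$, the function $f$ is strictly convex and decreases from $1$ to $0$.
\item $\Delta(u,v)$ is Hamming distance. For words of length $\ell$ we put $\ip uv=1-2\Delta(u,v)/\ell$. This is the normalized inner product when bits are written as $\pm1$.
\item Lengths tend to infinity with all other constants fixed. We omit the rounding of lengths to integers; it changes lengths and costs by $O(1)$, and our estimates have linear slack.
\end{itemize}

\subsection{Interactive Error-Correcting Codes}

\begin{definition}[Interactive Error-Correcting Code]
An $\iECC$ of length $n$ and rate $k/n$ is a protocol with $n$ rounds. In each round one bit is sent, and the speaker is fixed in advance. Alice starts with $x\in\{0,1\}^k$, and Bob produces an output at the end. The parties may have private coins, but they share no randomness.

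An \emph{online adversary} knows the protocol and $x$. She sees each bit as it is sent and then decides whether to flip it. The \emph{error at noise $p$} is the largest probability that Bob's output differs from $x$, over all $x$ and all online adversaries who flip at most $pn$ bits.
\end{definition}

\begin{definition}[Capacity]
$C(p)$ is the supremum of the rates attained by sequences of $\iECC$'s whose lengths tend to infinity and whose errors at noise $p$ tend to $0$. For $C_0(p)$ we require deterministic protocols with error $0$. For $R(p)$ and $R_0(p)$ we require in addition that only Alice speaks.
\end{definition}

A deterministic protocol with error $0$ is correct under every pattern of at most $pn$ flips. Hence the online restriction plays no role for $C_0$ and $R_0$.

\subsection{Important Lemmas}

The derivative of $f(q)/(1-4q)$ on $(0,\frac14)$ has the sign of $\log(16q(1-q)^3)$. So $p^*$ is its unique minimizer. We write $\mu=f(p^*)/(1-4p^*)$ for the minimum.

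\begin{theorem}[\cite{DJLS13,CJL15}]\label{thm:causal}
$R(p)=f(p)$ for $p\le p^*$, and $R(p)=\mu(1-4p)$ for $p^*\le p\le\frac14$.
\end{theorem}

The next lemma collects standard facts; see, e.g.,~\cite{MS77}.

\begin{lemma}\label{lem:standard}
Let $0\le q\le\frac12$.
\begin{enumerate}[label=(\alph*)]
\item A ball of radius $q\ell$ contains at most a $2^{-\ell f(q)}\le e^{-2(1/2-q)^2\ell}$ fraction of $\{0,1\}^\ell$, and at least a $2^{-\ell f(q)-o(\ell)}$ fraction.
\item (Johnson) If a code has relative distance at least $d>2q(1-q)$, then a ball of relative radius $q$ contains at most $d/(d-2q(1-q))$ codewords.
\item (Plotkin) Any collection of at least $1+1/\epsilon$ words of length $\ell$ contains two at distance at most $(\frac12+\epsilon)\ell$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rare}
If $N$ independent events each have probability at most $2^{-cn}/N$, then the probability that at least $K$ of them occur is at most $2^{-cKn}$.
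\end{lemma}

\begin{proof}
Take a union bound over the at most $N^K$ sets of $K$ events.
\end{proof}

\begin{lemma}\label{lem:feedback}
Fix $\eta>0$, and let $J$ be at most polynomial in $\ell$. For large $\ell$ there are words $F_1,\dots,F_J$ of length $\ell$ such that every word $y$ satisfies $\ip y{F_j}\ge\eta$ for at most $2/\eta^2$ indices $j$.
\end{lemma}

\begin{proof}
With high probability, random words satisfy $\ip{F_i}{F_j}\le\eta^2/2$ for all $i\ne j$. Suppose $v$ of them have inner product at least $\eta$ with $y$. Applying Cauchy--Schwarz to $y$ and their sum gives $\eta^2v^2\le v+v^2\eta^2/2$.
\end{proof}

\section{Lower Bounds on the Zero-Error Capacity of $\iECC$}\label{sec:zero}

In this section we prove Theorems~\ref{thm:gv} and~\ref{thm:low}. Both use the protocol of Section~\ref{sec:protocol1}, with different codes for Alice's first message.

To confuse Bob, the adversary needs two executions with different inputs that look the same to him. The protocol leaves her two choices. If she lets Bob's message reach Alice's list in either execution, then the two endings are about as far apart as random words. Otherwise she pays for about half of Bob's message in each execution.

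\subsection{Protocol 1}\label{sec:protocol1}

Fix constants $\delta,a,b>0$, $\eta\in(0,\frac12)$ and $L$. Let $\cX$ be a set of at most $2^m$ messages. Let $U:\cX\to\{0,1\}^m$ be \emph{$(\delta,L)$-list decodable}, meaning that each ball of radius $\delta m$ contains $U(x)$ for at most $L$ messages $x$. Put
\[
K=\lceil 3/(\eta^2a)\rceil,\qquad J=\lfloor 2L^2K/\eta^2\rfloor+1 ,
\]
and take $F_1,\dots,F_J$ of length $bm$ from Lemma~\ref{lem:feedback}.

A \emph{reading} is a set $V\subseteq\{1,\dots,J\}$ of size at most $2/\eta^2$, possibly empty. For each message $x$ and reading $V$, choose $W(x,V)\in\{0,1\}^{am}$ uniformly and independently. These choices are made once and are part of the protocol. For $x\ne x'$, we say that $V$ \emph{clashes} for $(x,x')$ if
\[
\Delta(W(x,V),W(x',V'))<(\tfrac12-\eta)am\quad\text{for some reading }V'.
\]

\begin{lemma}\label{lem:clash}
With probability $1-o(1)$, fewer than $K$ readings clash for each ordered pair $(x,x')$.
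\end{lemma}

\begin{proof}
Fix the pair and condition on the words $W(x',\cdot)$. There are at most $2^J$ readings. They clash independently, each with probability at most $2^Je^{-2\eta^2am}$, which is below $2^{-\eta^2am}/2^J$ for large $m$. By Lemma~\ref{lem:rare}, at least $K$ of them clash with probability at most $2^{-3m}$. There are at most $2^{2m}$ pairs.
\end{proof}

Fix any $W$ with this property. The protocol is as follows.

\displaybox{Protocol 1}{
\begin{enumerate}
\item Alice sends $U(x)$. Bob receives $r$ and forms the list $\Lambda=\{x':\Delta(U(x'),r)\le\delta m\}$.
\item Bob takes the least $j$ that belongs to no reading that clashes for an ordered pair in $\Lambda$. He sends $F_j$.
\item Alice receives $y$, forms the reading $V=\{i:\ip y{F_i}\ge\eta\}$, and sends $W(x,V)$.
\item Bob outputs a message for which some execution with at most $\delta m$ flips produces his view.
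\end{enumerate}
}

The index $j$ exists because at most $L^2K\cdot2/\eta^2<J$ indices are excluded.

\begin{lemma}\label{lem:protocol1}
Protocol 1 corrects every pattern of at most $\delta m$ flips, provided that for all $x\ne x'$ and all readings $V,V'$,
\begin{align}
\Delta(U(x),U(x'))+(\tfrac12-\eta)am&>2\delta m,\label{eq:heard}\\
\Delta(U(x),U(x'))+\Delta(W(x,V),W(x',V'))+(1-\eta)bm&>2\delta m.\label{eq:unheard}
\end{align}
\end{lemma}

\begin{proof}
Suppose that two executions, each with at most $\delta m$ flips, have inputs $x\ne x'$ and give Bob the same view. Then $x,x'\in\Lambda$, and Bob sends the same $F_j$ in both. Let $V,V'$ be Alice's readings. By the triangle inequality, the two executions together have at least $\Delta(U(x),U(x'))+\Delta(W(x,V),W(x',V'))$ flips on Alice's bits.

If $j\in V$, then $V$ does not clash for $(x,x')$, so the total number of flips is at least the left side of~\eqref{eq:heard}. The same holds if $j\in V'$. Otherwise each execution has more than $(1-\eta)bm/2$ flips on Bob's bits, so the total is at least the left side of~\eqref{eq:unheard}. In every case it exceeds $2\delta m$, a contradiction.
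\end{proof}

\subsection{Proof of Theorem~\ref{thm:gv}}

\thmgv*

We first compute what Protocol 1 achieves when $U$ is random. For $\delta\in(0,\frac12)$, define $\delta'\in(\delta,\frac12)$, $\beta$ and $N$ by
\begin{equation}\label{eq:params}
(1+2\delta)f(\delta')=f(\delta),\qquad \beta=2\delta-(1+2\delta)\delta',\qquad N=1+2\delta+\beta .
\end{equation}
The point $\frac{2\delta}{1+2\delta}$ is the average of $\delta$ and $\frac12$ with weights $1$ and $2\delta$. Strict convexity gives $(1+2\delta)f(\frac{2\delta}{1+2\delta})<f(\delta)$, so $\delta'<\frac{2\delta}{1+2\delta}$. Together with $\delta'>\delta$, this shows that $0<\beta<\delta$.

\begin{lemma}\label{lem:curve}
For every $\delta\in(0,\frac12)$, we have $C_0(\delta/N)\ge f(\delta)/N$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. Choose $0<\eta<\frac12-\delta'$ so that both $f(\delta+\eta)$ and $(1+2\delta)f(\delta'+\eta)$ exceed $f(\delta)-\epsilon/2$. Put $a=2\delta$, $b=\beta$ and $L=\lceil2/\epsilon\rceil$. Take $|\cX|=2^{(f(\delta)-\epsilon)m}$, and choose the words $U(x)$ uniformly and independently.

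A given $U(x)$ lies in a given ball of radius $\delta m$ with probability at most $2^{-\epsilon m}/|\cX|$. By Lemma~\ref{lem:rare} and a union bound over the $2^m$ centers, $U$ is $(\delta,L)$-list decodable with probability $1-o(1)$.

Call $x$ \emph{bad} if, for some $x'\ne x$ and some readings $V,V'$, one of the following holds:
\begin{align*}
\Delta(U(x),U(x'))&\le(\delta+\eta)m,\\
\Delta(U(x),U(x'))+\Delta(W(x,V),W(x',V'))&\le(\delta'+\eta)(1+2\delta)m .
\end{align*}
By Lemma~\ref{lem:standard}(a) and the choice of $\eta$, a given $x$ is bad with probability at most $(1+4^J)2^{-\epsilon m/2}=o(1)$ over $U$ and $W$. We can therefore fix $U$ and $W$ so that $U$ is list decodable, the conclusion of Lemma~\ref{lem:clash} holds, and at most half of the messages are bad. Delete the bad messages.

After division by $m$, the left sides of~\eqref{eq:heard} and~\eqref{eq:unheard} now exceed, respectively,
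\begin{align*}
\delta+\eta+(\tfrac12-\eta)2\delta&=2\delta+\eta(1-2\delta),\\
(\delta'+\eta)(1+2\delta)+(1-\eta)\beta&=2\delta+\eta(1+2\delta-\beta).
\end{align*}
Both are larger than $2\delta$. By Lemma~\ref{lem:protocol1}, the protocol corrects $\delta m$ flips. Its length is $Nm$ and its rate tends to $(f(\delta)-\epsilon)/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gv}]
The ratio $\delta/N$ is continuous in $\delta$. It tends to $0$ as $\delta\to0$ and to $\frac14$ as $\delta\to\frac12$. So we may choose $\delta$ with $\delta/N=p$. By~\eqref{eq:params},
\[
1-2p=\frac{(1+2\delta)(1-\delta')}{N},\qquad\text{and hence}\qquad \frac{f(\delta)}{N}=(1-2p)\,\frac{f(\delta')}{1-\delta'} .
\]
Since $\beta>0$, the first identity shows that $\delta'<2p$. As $f$ is convex and $f(\frac12)=0$, the ratio $f(z)/(1-2z)$ is nonincreasing on $[0,\frac12)$. Therefore $f(z)/(1-z)$ is strictly decreasing there, and the second identity gives $f(\delta)/N>f(2p)$.

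For the other bound, $\beta<\delta$ gives $N<1+3pN$, that is, $1/N>1-3p$. Concavity of $H$ gives $H(pN)\le NH(p)$. Thus $f(\delta)/N=(1-H(pN))/N\ge1-3p-H(p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

\thmlow*

If $R_0(p)$ is far from the Hamming bound, Theorem~\ref{thm:gv} already beats it. If it is close, we can shorten an optimal code considerably at a small cost in distance. Protocol 1 then makes up for the lost distance using fewer bits than were saved.

\begin{lemma}[\cite{LL98}]\label{lem:shorten}
Let $q\le\frac12$ and $\tau\in(0,1)$. From a code of length $n$, size $M$ and distance $d>2q\tau n$, one can obtain a code of length $(1-\tau)n$, size at least $M2^{-\tau f(q)n-o(n)}$ and distance at least $d-2q\tau n$.
\end{lemma}

\begin{proof}
Keep the codewords whose last $\tau n$ bits lie in one ball of radius $q\tau n$, and delete those bits. Distances drop by at most the diameter of the ball. For a random center, Lemma~\ref{lem:standard}(a) gives the stated size in expectation.
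\end{proof}

\begin{lemma}\label{lem:improve}
Let $0<p<q<\frac16$. If $\dfrac{R_0(p)}{1-6p}>\dfrac{f(q)}{1-6q}$, then $C_0(p)>R_0(p)$.
\end{lemma}

\begin{proof}
Write $\rho=R_0(p)$. Choose $\lambda\in(6,1/q)$ so close to $6$ that $\rho/(1-\lambda p)>f(q)/(1-\lambda q)$. For a small constant $\tau>0$, put
\[
g=\frac{2\tau(q-p)}{1-\lambda p},\qquad \nu=1-\tau+\frac{\lambda g}{2}=1-\tau\,\frac{1-\lambda q}{1-\lambda p}.
\]
These satisfy $2p\nu=2p-2q\tau+g$.

For infinitely many $n$ there is a code of length $n$, rate at least $\rho-o(1)$ and distance at least $2pn-1$. Lemma~\ref{lem:shorten} turns it into a code $U$ of length $m=(1-\tau)n$ and distance at least $(2p-2q\tau)n-1$. We use $U$ in Protocol 1 with
\[
\delta m=p\nu n,\qquad am=\tfrac{\lambda}{3}gn,\qquad bm=\tfrac{\lambda}{6}gn ,
\]
so that the total length is $\nu n$. As $\tau\to0$, the radius $\delta$ tends to $p$, and our bound on the relative distance of $U$ tends to $2p>2p(1-p)$. So for a small enough fixed $\tau$, Lemma~\ref{lem:standard}(b) shows that $U$ is $(\delta,L)$-list decodable with $L$ independent of $n$.

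The distance of $U$ is at least $2\delta m-gn-1$. Since $\lambda>6$, we can choose $\eta$ so that both $(\frac12-\eta)am$ and $(1-\eta)bm$ exceed $gn+1$ for large $n$. Then~\eqref{eq:heard} and~\eqref{eq:unheard} hold, and the protocol corrects a $p$ fraction of flips. Its rate is at least $(\rho-\tau f(q))/\nu-o(1)$. By the choice of $\lambda$,
\[
\rho-\tau f(q)>\rho-\tau\rho\,\frac{1-\lambda q}{1-\lambda p}=\rho\nu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $q=\frac1{64}$. Then $H(q)>0.116$, so $f(q)/(1-6q)<0.976$. If $R_0(p)\ge0.976(1-6p)$, we apply Lemma~\ref{lem:improve}.

Otherwise, by Theorem~\ref{thm:gv}, it is enough to check that $1-H(p)-3p\ge0.976(1-6p)$. This says that $H(p)-2.856p\le0.024$. The left side is increasing on $(0,\frac1{300}]$. Since $H(\frac1{300})<0.0323$, it is less than $0.023$ at the right endpoint.
\end{proof}

\section{The Noise Threshold for Interaction}\label{sec:threshold}

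In this section we prove Theorem~\ref{thm:threshold}. Fix $p\in(p^*,\frac14)$ and put $\rho=R(p)=\mu(1-4p)$. We construct a three-message $\iECC$ of length $n$ with rate above $\rho$. Times and lengths are written as fractions of $n$.

In the one-way code of~\cite{CJL15}, Bob list decodes at many times $t$. Alice's later bits use fresh coins, so they are at distance about $\frac{1-t}2$ from those of every wrong candidate on the list. At rate $\rho$ this is barely enough at one critical time $t^*$, and more than enough at all other times. We use the slack at the other times to make room for a short exchange at the end. That exchange increases the adversary's cost for candidates found near $t^*$. The hypothesis $p>p^*$ is what guarantees $t^*<1$.

\subsection{Parameters}

For $\rho'>0$ and $t\in[0,1]$, let $e_{\rho'}(t)=t\cdot f^{-1}(\rho'/t)$ if $t\ge\rho'$, and let $e_{\rho'}(t)=0$ otherwise. This is the list decoding radius at time $t$ of a random code of rate $\rho'$. It is jointly continuous in $\rho'$ and $t$. Define
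\[
\phi(t)=e_\rho(t)+\frac{1-t}{4}-p,\qquad t^*=\frac{1-4p}{1-4p^*}\in(0,1).
\]

\begin{lemma}\label{lem:slack}
We have $\phi(t)\ge0$ on $[0,1]$, with equality only at $t^*$.
\end{lemma}

\begin{proof}
For $t\ge\rho$, write $q=e_\rho(t)/t$, so that $t=\rho/f(q)$. Then
\[
\phi(t)=\frac{1-4p}{4}\left(1-\frac{\mu(1-4q)}{f(q)}\right).
\]
This is nonnegative and vanishes only for $q=p^*$, which corresponds to $t=t^*$. For $t<\rho$, we have $\phi(t)>\phi(\rho)$.
\end{proof}

We choose constants in the following order. First let
\[
w=\frac{1-t^*}{10},\qquad \zeta=\min_{|t-t^*|\ge w}\phi(t)>0,\qquad a=\tfrac12\min\{w,\zeta\}.
\]
Since $1-2a\ge t^*+9w$, we have $e_\rho(1-2a)\ge p+\zeta-\frac a2>p$. Hence $\frac{p}{1-2a}<\frac12$, and
\[
\kappa=(1-2a)f\Big(\frac{p}{1-2a}\Big)-\rho
\]
is positive. Next let
\[
L=\lceil4/\kappa\rceil\lceil12/w\rceil,\qquad M=200L,\qquad \gamma=\frac1{20M},\qquad b=\frac{\gamma a}{8},\qquad \eta=\frac b{30}.
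\]
The three messages will have lengths $m=1-a-b$, $b$ and $a$. We cut the first one into $T$ blocks, ending at the times $t_i=im/T$. By uniform continuity, we can choose $T$ large and $\sigma\in(0,\kappa/4]$ small so that the radii $E_i=e_{\rho+2\sigma}(t_i)$ satisfy $E_{i-1}\ge e_\rho(t_i)-\eta$ for $1\le i\le T$. Then
\begin{equation}\label{eq:u}
u_i:=p-E_{i-1}\le\frac{1-t_i}{4}-\phi(t_i)+\eta .
\end{equation}
Alice's input has $k=(\rho+\sigma)n$ bits.

Let $i_0$ be the largest index with $t_{i_0}<t^*+w$. The blocks $i_0+1,\dots,T$ form the \emph{window}. Its length is at least $1-2a-t^*-w\ge8w$.

\subsection{The Codes}

Let $\bbF$ be a field of size between $n^2$ and $2n^2$. Alice's coins are \emph{block seeds} $s_1,\dots,s_T\in\bbF$ and a \emph{window seed} $s\in\bbF$. In block $i$ she sends a word $U_i(x,s_i)$ if $i\le i_0$, and a word $U_i(x,s_i,s)$ if $i>i_0$. For any choice of seeds, we call the concatenation of these words an \emph{encoding} of $x$.

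The \emph{tag} of $(x,s)$ is $\big(s,\sum_{j=1}^k x[j]s^{j-1}\big)\in\bbF^2$. If $x\ne x'$, then $(x,s)$ and $(x',s)$ have the same tag for fewer than $n$ values of $s$.

For a word $r$ of length $mn$, we make the following definitions.
\begin{itemize}
\item $\Lambda_i(r)$ is the set of $x$ that have an encoding at distance less than $E_in$ from $r$ on the first $i$ blocks.
\item $x$ is \emph{plausible} if it has an encoding within distance $pn$ of $r$.
\item $(x,s)$ is \emph{exposed} if some encoding of $x$ with window seed $s$ is within distance $3wn$ of $r$ on the window.
\item $Z(r)$ is the set of tags of the exposed pairs $(x,s)$ in which $x$ is plausible.
\end{itemize}

\begin{lemma}\label{lem:blocks}
There is a constant $K$ such that, for large $n$, the words $U_i$ can be chosen with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|\Lambda_i(r)|\le\lceil4/\sigma\rceil$ for all $i$ and $r$.
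\item $|Z(r)|\le L$ for all $r$.
\item For every $i$ and $x\ne x'$, all but $K$ values of $s_i$ are \emph{good}: every block-$i$ word of $x$ with seed $s_i$ has relative distance at least $\frac12-\eta$ from every block-$i$ word of $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all the words uniformly and independently. Each $x$ has only $n^{O(1)}$ encodings. In each part we apply Lemma~\ref{lem:standard}(a), then Lemma~\ref{lem:rare}, and then a union bound.

(a) The list is empty if $E_i=0$. Otherwise a given $x$ is in $\Lambda_i(r)$ with probability at most $n^{O(1)}2^{-(\rho+2\sigma)n}\le2^{-\sigma n/2}/2^k$, independently for different $x$. So the bound fails with probability at most $2^{-2n}$ for each $i$ and $r$.

(b) By looking only at the first $(1-2a)n$ positions, we see that a given $x$ is plausible with probability at most $n^{O(1)}2^{-(\rho+\kappa)n}\le2^{-\kappa n/2}/2^k$. So for each $r$, at most $\lceil4/\kappa\rceil$ messages are plausible, except with probability $2^{-2n}$.

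Exposure requires relative distance at most $\frac38$ on at least $8wn$ positions. For fixed $x$ and $r$, the seeds $s$ are therefore exposed independently, each with probability at most $n^{O(1)}e^{-wn/4}\le2^{-wn/4}/|\bbF|$. At most $\lceil12/w\rceil$ of them are exposed, except with probability $2^{-3n}$. There are at most $2^{2n}$ choices of $(x,r)$.

(c) Condition on the words of $x'$. The seeds $s_i$ then fail to be good independently, each with probability at most $n^{O(1)}e^{-2\eta^2mn/T}$. For a large constant $K$, the probability that more than $K$ fail is at most $2^{-3n}$. There are at most $T2^{2n}$ choices of $(i,x,x')$.
\end{proof}

It is essential that $L$ does not depend on $\gamma$, $\sigma$ or $T$. This is why we could choose $\gamma$ small compared to the number of tags, as the next lemma requires. It supplies Alice's last message.

\begin{lemma}\label{lem:repel}
For large $n$ there are words $X(\tau,Y)$ of length $an$, one for each tag $\tau$ and each set $Y\not\ni\tau$ of at most $M$ tags, such that whenever $\tau\ne\tau'$,
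\[
\Delta(X(\tau,Y),X(\tau',Y'))\ge
\begin{cases}
(\frac a2-\frac b4+2b)\,n&\text{if $\tau'\in Y$ or $\tau\in Y'$,}\\[2pt]
(\frac a2-\frac b4)\,n&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Generate the coordinates independently, as follows. Draw an independent uniform sign $D(z)$ for every tag $z$. Then, independently for each $(\tau,Y)$, let the coordinate of $X(\tau,Y)$ be $-D(z)$ with probability $\gamma$ for each $z\in Y$, and $D(\tau)$ with the remaining probability $1-\gamma|Y|\ge\frac12$. For $\tau\ne\tau'$, the expected value of $\ip{X(\tau,Y)}{X(\tau',Y')}$ is
\[
\gamma^2|Y\cap Y'|-\gamma(1-\gamma|Y'|)\,\mathbf 1[\tau'\in Y]-\gamma(1-\gamma|Y|)\,\mathbf 1[\tau\in Y'] .
\]
The first term lowers the expected distance from $\frac a2n$ by at most $\frac a2\gamma^2Mn=\frac b5n$. Each of the other terms, when present, raises it by at least $\frac{a\gamma}{4}n=2bn$. There are only polynomially many pairs of words. By Hoeffding's inequality, with high probability every distance is within $\frac b{20}n$ of its expectation.
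\end{proof}

Finally, apply Lemma~\ref{lem:feedback} with threshold $\frac1{10}$ to obtain a word $F_Z$ of length $bn$ for every set $Z$ of at most $L$ tags. When Alice receives $y$, we say that she \emph{hears} $Z$ if $\ip y{F_Z}\ge\frac1{10}$. She hears at most $200$ sets.

\subsection{Protocol 2}

Given Bob's view, an \emph{explanation} for a message $x'$ consists of a choice of seeds and a word $y'$ for Alice to have received. It determines everything Alice would have sent, and hence the flips needed to produce Bob's view. We say that $x'$ \emph{passes at $i$} if $x'\in\Lambda_i(r)$ and $x'$ has an explanation with at most $pn$ flips in total and at most $u_in$ flips after block $i$. The latter count includes the second and third messages.

\displaybox{Protocol 2}{
\begin{enumerate}
\item Alice draws her seeds uniformly and independently, and sends the resulting encoding of $x$. Let $\tau$ be the tag of $(x,s)$.
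\item Bob receives $r$ and sends $F_{Z(r)}$.
\item Alice takes the union of the sets that she hears and removes $\tau$, obtaining a set $Y$. She sends $X(\tau,Y)$.
\item Bob finds the least $i\ge1$ at which some message passes, and outputs such a message.
\end{enumerate}
}

\begin{lemma}\label{lem:protocol2}
Protocol 2 has error $O(1/n)$ at noise $p$.
\end{lemma}

\begin{proof}
Fix $x$ and an online adversary. Call the execution \emph{lucky} if the following hold for every $i$ and every $x'\in\Lambda_i(r)\setminus\{x\}$:
\begin{itemize}
\item for each $j>i$, the seed $s_j$ is good for $(x,x')$ in the sense of Lemma~\ref{lem:blocks}(c);
\item if $i\le i_0$, then $(x,s)$ and $(x',s)$ have different tags.
\end{itemize}
The list $\Lambda_i(r)$ depends only on the first $i$ received blocks. Since the adversary is online, it is independent of $s_j$ for $j>i$, and also of $s$ if $i\le i_0$. By Lemma~\ref{lem:blocks}, the execution fails to be lucky with probability at most $T\lceil4/\sigma\rceil(TK+n)/n^2=O(1/n)$. We show that Bob is correct in every lucky execution.

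Let $i^*$ be the least index such that the first $i^*$ blocks contain fewer than $E_{i^*}n$ flips. This index exists: by~\eqref{eq:u} we have $u_T\le\frac{a+b}4-\zeta+\eta<0$, so $E_{T-1}>p$. Also $i^*\ge1$, because $E_0=0$. For every $1\le i\le i^*$, the first $i-1$ blocks contain at least $E_{i-1}n$ flips. So at most $u_in$ flips occur after block $i$. In particular, $x$ passes at $i^*$.

It remains to rule out that some $x'\ne x$ passes at an index $i\le i^*$. Suppose it does. Count the flips after block $i$ in the true execution and in the explanation for $x'$, and let $Sn$ be their sum. By~\eqref{eq:u},
\begin{equation}\label{eq:S}
S\le2u_i\le\frac{1-t_i}{2}-2\phi(t_i)+2\eta .
\end{equation}
The seeds $s_{i+1},\dots,s_T$ are good, so blocks $i+1,\dots,T$ contribute at least $(\frac12-\eta)(m-t_i)\ge\frac{m-t_i}2-\eta$ to $S$.

\medskip\noindent\emph{Case 1: $|t_i-t^*|\ge w$.}
Here $\phi(t_i)\ge\zeta$, while $S\ge\frac{1-t_i}2-a-\eta$. This contradicts~\eqref{eq:S}, since $a+3\eta<2\zeta$.

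\medskip\noindent\emph{Case 2: $|t_i-t^*|<w$.}
Now $i\le i_0$, so the whole window comes after block $i$. Moreover $u_i\le\frac{11w}4+\eta\le3w$. Let $s'$ be the window seed in the explanation for $x'$. Then $(x,s)$ and $(x',s')$ are both exposed, and $x$ and $x'$ are both plausible. So their tags $\tau,\tau'$ both lie in $Z(r)$. These tags are distinct. If $s\ne s'$ this is clear, and if $s=s'$ it holds because the execution is lucky.

Suppose Alice hears $Z(r)$ in the true execution or in the explanation for $x'$. Then the first case of Lemma~\ref{lem:repel} applies, and the third message contributes at least $\frac a2-\frac b4+2b$ to $S$. If she hears it in neither, then each has more than $0.45bn$ flips on Bob's message, and the last two messages contribute at least $\frac a2-\frac b4+0.9b$. Either way,
\[
S\ge\frac{m-t_i}2-\eta+\frac a2+0.65b=\frac{1-t_i}2+0.15b-\eta=\frac{1-t_i}{2}+3.5\eta .
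\]
Since $\phi(t_i)\ge0$, this again contradicts~\eqref{eq:S}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}

\thmthreshold*

\begin{proof}
For $p^*<p<\frac14$, Lemma~\ref{lem:protocol2} gives $C(p)\ge R(p)+\sigma$. At the endpoint, $R(\frac14)=0$, whereas the constant rate codes of~\cite{EKSZ22} tolerate more than a $\frac14$ fraction of flips and so give $C(\frac14)>0$. For $p\le p^*$, Theorem~\ref{thm:upper} with $q=p$ gives $C(p)\le f(p)$, and this equals $R(p)$ by Theorem~\ref{thm:causal}.
\end{proof}

\section{Impossibility Bound on the Capacity of $\iECC$}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. The adversary first adds random noise, and stops while Bob is still uncertain about $x$. She then applies one of the attacks of~\cite{GZ23} to the rest of the protocol. We begin with this second stage.

\subsection{Attacks on the Remainder of a Protocol}

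Consider a protocol of length $\ell\le n$. Alice and Bob start from independent random states, with distributions known to the adversary, and act deterministically given these states. Alice's state includes her input. Let $\chi$ be the probability that two independent copies of her state have the same input.

\begin{lemma}\label{lem:push}
For every $\epsilon\in(0,\frac12)$ there is a $c>0$ such that the following holds for large $n$. Against any such protocol, an online adversary with $\frac{13}{47}\ell+3\epsilon n$ flips can make Bob err with probability at least $c/3-\chi$.
\end{lemma}

Call the first $\frac{21}{47}\ell$ rounds the \emph{first part} and the other rounds the \emph{second part}. Let $A_i$ and $B_i$ count Alice's and Bob's bits in part $i$, and put $P=\lceil\frac{13}{47}\ell+2\epsilon n\rceil$. We describe each attack as an experiment with one Bob and three independent copies of Alice. The \emph{cost} of a copy is the number of flips needed to realize the experiment if she is the real Alice.

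\displaybox{Attacks 1--3}{
\textbf{Attack 1.} Every copy receives Bob's bits unchanged. Bob receives the majority of the three copies' bits until the second largest cost reaches $P$. From then on he receives the bits of the copy with that second largest cost.

\medskip
\textbf{Attack 2.} In the first part, each copy receives independent uniform bits, and Bob receives the majority. In the second part, follow Attack 1, with the costs from the first part carried over.

\medskip
\textbf{Attack 3.} Ignore copy 3. In the first part, copy 1 talks to Bob without noise, and copy 2 talks without noise to an independent simulated Bob. In the second part, both copies receive independent uniform bits, and Bob receives the bits of copy 2.
}

Define
\[
D_1=\frac{A_1+A_2}{3},\qquad D_2=\frac{A_1}4+\frac{B_1}2+\frac{A_2}3,\qquad D_3=\frac{\ell-A_2}{2}.
\]

\begin{claim}\label{claim:attacks}
There is a $c=c(\epsilon)>0$ such that if $D_j\le\frac{13}{47}\ell$, then with probability at least $c$, two copies finish Attack $j$ with cost at most $P$.
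\end{claim}

\begin{proof}
We first analyze the rule of Attack 1 from a general starting point. Suppose the costs initially sum to $S$, the second largest is below $P$, and Alice has $A$ bits left, where $S+A\le3P$. Each majority bit charges at most one copy. If the second largest cost never reaches $P$, we are done. Otherwise the copy that Bob follows stays at cost $P$. At the moment of the switch, two copies account for at least $2P$ of the total cost. So the cheapest copy ends with cost at most $S+A-2P\le P$. Taking $S=0$ proves the claim for $j=1$.

For $j=2$, the copies' bits in the first part are independent and identically distributed across the copies. In each round, they fail to be unanimous with probability at most $\frac34$. So the total cost $S$ of the first part has expectation at most $\frac34A_1+\frac32B_1\le\frac32n$. By Markov's inequality, $S\le\frac34A_1+\frac32B_1+\epsilon n$ with probability at least $\epsilon/2$. In that case $S+A_2\le3D_2+\epsilon n\le3P$. With probability $1-o(1)$, each copy pays at most $\frac12B_1+\epsilon n$ on Bob's bits. Two of the copies pay at most $\frac12A_1$ each on Alice's bits. Hence the second largest cost after the first part is at most $\frac{21}{94}\ell+\epsilon n<P$, and the previous paragraph applies.

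For $j=3$, let $T_i$ be the transcript of copy $i$ in the first part, and let $X_i$ be the word she sends in the second. The pairs $(T_1,X_1)$ and $(T_2,X_2)$ are independent and identically distributed. Call two words \emph{close} if their relative distance is at most $\frac12+\epsilon$. There is a constant $Q=Q(\epsilon)$ such that among any $Q$ pairs $(T,X)$, some two are close in both coordinates. Indeed, otherwise we could color each edge between two pairs by a coordinate in which they are not close. Ramsey's theorem would then give a large monochromatic clique, contradicting Lemma~\ref{lem:standard}(c).

By symmetry among $Q$ independent samples, our two pairs are close in both coordinates with probability at least $1/Q^2$. With probability $1-o(1)$, each copy pays at most $\frac12B_2+\epsilon n$ on Bob's bits in the second part. When both events occur, copy 1 has cost at most $\frac12(A_2+B_2)+2\epsilon n=\frac{13}{47}\ell+2\epsilon n$. Copy 2 has cost at most $\Delta(T_1,T_2)+\frac12B_2+\epsilon n\le D_3+2\epsilon n$.
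\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
Substituting $B_1=\frac{21}{47}\ell-A_1$ gives $\frac9{35}D_1+\frac{12}{35}D_2+\frac25D_3=\frac{13}{47}\ell$. The weights sum to $1$, so Claim~\ref{claim:attacks} applies to some $j$. The adversary runs Attack $j$ with the real Alice as a uniformly random one of the three copies, and simulates the others. She can do this online. She abandons the attack if it would require more than $P$ flips.

The distribution of the full experiment does not depend on which copy is real. With probability at least $c-3\chi$, two copies have different inputs and cost at most $P$. Bob's output is wrong for one of these two, and that copy is the real Alice with probability $\frac13$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\thmupper*

\begin{proof}
Write $\alpha=\frac{13}{47}$. By continuity in $q$, we may assume that $q<p$. Consider $\iECC$'s of growing length $n$ with $k\ge\rho n$, where $\rho>f(q)\frac{\alpha-p}{\alpha-q}$. Choose $\theta$ with $\frac{\alpha-p}{\alpha-q}<\theta<\min\{1,\rho/f(q)\}$. Then choose $\epsilon>0$ so small that
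\[
q\theta+\alpha(1-\theta)+4\epsilon<p\qquad\text{and}\qquad\theta f(q)+2\epsilon<\rho .
\]
Let $x$ be uniform. During the first $\theta n$ rounds, the adversary flips each of Alice's bits independently with probability $q$, and leaves Bob's bits alone. Let $t\le\theta n$ be the number of Alice's bits in these rounds, and let $\Pi$ be the sequence of all bits received in them. With probability $1-o(1)$, the noise pattern is \emph{typical}: it has weight at most $(q\theta+\epsilon)n$ and probability at most $2^{-tH(q)+\epsilon n}$.

We claim that no function of $\Pi$ guesses $x$ with probability more than $o(1)$. Fix the coins of both parties. Then $\Pi$, and hence the guess, is determined by the $t$ bits that Bob receives. These bits and $x$ together determine the noise pattern. So the probability that the noise is typical and the guess is correct is at most
\[
2^t\cdot2^{-k}\cdot2^{-tH(q)+\epsilon n}\le2^{-\epsilon n}.
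\]
It follows that the collision probability $\chi(\Pi)=\sum_x\Pr[x\mid\Pi]^2\le\max_x\Pr[x\mid\Pi]$ has expectation $o(1)$.

The probability of $\Pi$ given $x$ and all the coins is a product of two factors. One depends only on $x$ and Alice's coins, and the other only on Bob's coins. So the two parties' states are independent conditioned on $\Pi$, and the adversary can compute their conditional distributions. She now applies Lemma~\ref{lem:push} to the remaining $\ell=(1-\theta)n$ rounds.

When the noise is typical, she uses fewer than $pn$ flips in total; otherwise she stops when her budget runs out. Bob errs with probability at least $c/3-o(1)$. Hence the error does not tend to zero, and $C(p)\le\rho$.
\end{proof}

\end{document}
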